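\documentclass[10pt,reqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\mcS}{{\mathcal S}}
\newcommand{\scrS}{{\mathscr S}}
\newcommand{\SR}{{\mathscr R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Convergence of damped parallel translations]
{Reflected Brownian Motion: a short proof of the convergence of damped
parallel translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

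\begin{abstract}
We give a short proof of a theorem of M. Arnaudon and X.-M. Li: when
reflected Brownian motion on a Riemannian manifold is approximated by
diffusions with drift $\nabla\ln\tanh(R/a)$, where $R$ is the distance to
the boundary, the damped parallel translations converge to the
discontinuous transport of N. Ikeda and S. Watanabe. The transports are
read through an embedding which makes the normal vector field constant.
This removes the shape operator and the local time from their equations.
What remains of the boundary is an average over the past, of norm at most
one for every $a$, and the theorem follows from Gronwall's lemma. The same
estimate identifies the limit with its excursion construction.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

{\bf A.}
Let $M$ be a connected smooth Riemannian manifold whose boundary
$\partial M$ is not empty, and put $M^o=M\setminus\partial M$. Fix a smooth
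function $R:M\to[0,\infty)$, positive on $M^o$, which near $\partial M$ is
the distance to $\partial M$. Then $\nu=\nabla R$ extends the inward unit
normal, and $\mcS(u)=-\nabla_u\nu$ extends the shape operator. Take smooth
vector fields $\sigma_0,\dots,\sigma_m$ with
$\frac12\sum_{k=1}^m\sigma_k^2+\sigma_0=\frac12\Delta$, and a Brownian
motion $(B^1,\dots,B^m)$ on a space $(\Omega,\F,\F_t,\PP)$ with the usual
conditions. The reflected Brownian motion is the solution of
\begin{equation}\label{Y}
dY_t=\sum_{k=1}^m\sigma_k(Y_t)\circ dB^k_t+\sigma_0(Y_t)\,dt+\nu(Y_t)\,dL_t ,
\end{equation}
where the local time $L$ is continuous, nondecreasing, starts at $0$, and
grows only on the set $Z=\{t\ge0:Y_t\in\partial M\}$. Strong existence and
pathwise uniqueness up to explosion are classical, see
\cite[R. F. Anderson and S. Orey]{AO} and
\cite[P.-L. Lions and A.-S. Sznitman]{LS}.

The heat equation for $1$-forms with absolute boundary conditions is solved
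by a transport along $Y$ which loses its normal component at the boundary.
To define it, call the components of $[0,\infty)\setminus Z$ excursion
intervals, and let $\SR_\e$ be the locally finite set of right end points
of those of length at least $\e$. With $D$ the covariant differential along
the path, solve
\begin{equation}\label{We}
DW^\e_t=-\tfrac12\Ric^\sharp(W^\e_t)\,dt-\mcS(W^\e_t)\,dL_t
-\one_{\{t\in\SR_\e\}}\langle W^\e_{t-},\nu(Y_t)\rangle\,\nu(Y_t).
\end{equation}
The damped parallel translation along $Y$ is $W=\lim_{\e\to0}W^\e$. The
existence of this limit will be part of what we prove.

\medskip
{\bf B.}
For $0<a\le1$ set
\[
b_a(r)=\frac{2}{a\sinh(2r/a)},\qquad
A^a=\nabla\ln\tanh(R/a)=b_a(R)\,\nu ,
\]
and consider a diffusion in $M^o$ together with its damped parallel
translation:
\begin{align}
dY^a_t&=\sum_{k=1}^m\sigma_k(Y^a_t)\circ dB^k_t+\sigma_0(Y^a_t)\,dt
+A^a(Y^a_t)\,dt,\label{Ya}\\
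DW^a_t&=-\tfrac12\Ric^\sharp(W^a_t)\,dt+\nabla_{W^a_t}A^a\,dt.\label{Wa}
\end{align}
The main theorem of \cite[M. Arnaudon and X.-M. Li]{AL} says that $W^a$
converges to $W$ as $a\to0$. The obstacle is that both terms of
\[
\nabla_uA^a=-b_a(R)\,\mcS(u)+b_a'(R)\langle u,\nu\rangle\,\nu
\]
are singular. The first gives an integral against
$dL^a_t:=b_a(R(Y^a_t))\,dt$, a measure which does not converge to $dL_t$ in
total variation. The second creates the jumps, in a direction which moves
with $Y^a$.

We avoid estimating either term. Let $H:M\to\R^N$ be an embedding with
first coordinate $R$ and with $dH(\nu)=e_1$, the first basis vector, near
$\partial M$. The drift enters the equation for $dH(W^a)$ only through the
differential of the function $dH(A^a)$, which near the boundary is
$b_a(R)e_1$. So the first singular term is absent, and the second acts on
one fixed coordinate. Its effect there is to subtract from a continuous
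path an average of its past values. This operation is bounded in the
supremum norm uniformly in $a$. As $a\to0$ the average concentrates at the
last visit of $Y$ to the boundary.

\medskip
{\bf C. Historical Remarks.}
The transport $W$ originates in \cite[H. Airault]{Airault} and in the work
presented in \cite[N. Ikeda and S. Watanabe]{IW}. The latter authors use
coordinates on a half space and restart the normal component at the last
boundary visit; our equation \eqref{g} is a global form of that
description. Other constructions are given in \cite[E. P. Hsu]{Hsu}, by
penalising the normal component along the reflected path itself, and, for
Euclidean domains, in \cite[K. Burdzy and J. M. Lee]{BL}, by excursion
theory.

Processes of this type are the derivatives of reflected flows, see
\cite[J.-D. Deuschel and L. Zambotti]{DZ}, \cite[K. Burdzy]{Burdzy},
\cite[S. Andres]{Andres} and \cite[A. Pilipenko]{Pilipenko}. Writing a
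constrained process as a Lipschitz functional of an unconstrained one is
the method of \cite{AO}. It is applied to derivative processes in convex
polyhedra in \cite[D. Lipshutz and K. Ramanan]{LR1}, and to their Euler
schemes in \cite{LR2}. Our operator $\Gamma$ is their derivative map for a
half space.

The approximation \eqref{Ya}--\eqref{Wa} and the convergence theorem are
due to Arnaudon and Li, and theirs is the only earlier proof known to us.
We take three ideas from it: the use of $R$ and of the projection to
$\partial M$ as coordinates when comparing $Y^a$ with $Y$; variation of
constants for the normal component; and the inequality
$-b_a'\ge\frac2ab_a$, which forces the integrating factor to tend to $0$
across a boundary visit \cite[Theorem 3.3, Lemmas 7.7 and 7.9]{AL}. The
simplification comes from applying these coordinates to the transports as
well, and from writing $W^a$, $W^\e$ and $W$ by means of one uniformly
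Lipschitz equation.

\section{Outline and Main Theorems}\label{outline}

In \S\ref{flow} we construct $H$ and prove that $(Y^a,L^a)$ converges to
$(Y,L)$. In \S\ref{damped} we derive the common equation for the transports
and show that it is stable. The main theorem and its corollary are proved
in \S\ref{proof}. Appendix~\ref{app-Sp} recalls two standard facts on It\^o
equations, and Appendix~\ref{app-IW} treats the limit $\e\to0$.

Fix $T>0$. For a path $g$ write $g^*_t=\sup_{0\le s\le t}|g_s|$. We say
that $g^a\to g$ in $\scrS_p$ if $(g^a-g)^*_T\to0$ in $L^p$. For processes
in $TM$, with $M$ compact, this is required of their images under
$(\imath,d\imath)$ for every smooth embedding $\imath$ of $M$ in a
Euclidean space. It implies uniform convergence in probability (UCP).

The transport equations are linear, so we follow one vector. Let
$v\in T_{Y_0}M$ and $v^a\in T_{Y^a_0}M$ be $\F_0$-measurable and of length
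at most one. We assume that $Y^a_0\in M^o$ and that $v^a\to v$ in
probability in $TM$; in particular $Y_0^a\to Y_0$. We take $W^\e_0=v$ and
$W^a_0=v^a$.

\begin{proposition}\label{exist}
Let $M$ be compact. There is an adapted c\`adl\`ag process
$W_t\in T_{Y_t}M$ such that, for $p\in[1,\infty)$ and $0<t_0<T$,
\[
\lim_{\e\to0}\E\sup_{t_0\le t\le T}|W^\e_t-W_t|^p=0 .
\]
If $Y_0\in M^o$ almost surely, this also holds with $t_0=0$.
\end{proposition}

The restriction on $t_0$ is needed because a process started on the
boundary loses its normal component at once. Define the normal and
tangential parts of $W$ by
\[
f(t)=\langle W_t,\nu(Y_t)\rangle,\qquad W^\top_t=W_t-f(t)\,\nu(Y_t),
\]
and define $f_a(t)$ and $W^{a,\top}_t$ from $W^a_t$ and $Y^a_t$ in the same
way.

\begin{theorem}\label{main}
Let $M$ be compact and $p\in[1,\infty)$. As $a\to0$:
\begin{enumerate}
\item $W^{a,\top}\to W^\top$ in $\scrS_p$, and hence in UCP;
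\item $\displaystyle\E\int_0^T|f_a(t)-f(t)|^p\,dt\to0$;
\item for every continuous $1$-form $\phi$ with $\phi(\nu)=0$ on
$\partial M$,
\[
\E\sup_{t\le T}|\phi(W^a_t)-\phi(W_t)|^p\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{noncompact}
If $M$ is not assumed compact, $W$ is defined up to the explosion time of
$Y$, and $\phi(W^a)\to\phi(W)$ in UCP for every $\phi$ as in {\rm(3)}. That
is, if $\tau$ is the exit time of $Y$ from a relatively compact open set
$U$, then the probability that $Y^a$ explodes before $T\wedge\tau$ tends to
$0$, and $\sup_{t<T\wedge\tau}|\phi(W^a_t)-\phi(W_t)|\to0$ in probability.
\end{corollary}

These statements contain the main theorem of \cite[\S2]{AL}, which collects
Theorem~5.6, Corollary~5.7 and Lemmas~7.11 and 7.12 of that paper. There
$\phi$ is $C^2$ and the fields $\sigma_k$ are specially adapted to the
boundary; neither assumption is needed here. No result of \cite{AL} is used
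below. The proof also dispenses with the convergence of the parallel
transports, exponential moments of $L^a$, limits of integrals against
$dL^a$, and separate equations for the tangential and normal parts.

It suffices to treat $p\ge2$. Except in \S\ref{localisation}, $M$ is
compact from now on. We put $B^0_t=t$, and a repeated index $k$ is summed
from $0$ to $m$ unless a range is shown. For a vector field $V$ we write
$VH=dH(V)$.

\section{Approximation of the reflected Brownian Flow}\label{flow}

The function $b_a$ is positive and decreasing. Moreover
\begin{equation}\label{b}
-b_a'(r)=\frac2a\coth\Big(\frac{2r}a\Big)b_a(r)\ge\frac2a\,b_a(r),
\qquad
\lim_{a\to0}\ \sup_{r\ge\delta}\big(b_a(r)+|b_a'(r)|\big)=0
\end{equation}
for every $\delta>0$.

\begin{lemma}\label{embedding}
There is a smooth embedding $H:M\to\R^N$ with $H^1=R$ and with $\nu H=e_1$
in a neighbourhood of $\partial M$.
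\end{lemma}

\begin{proof}
Let $\pi$ be the nearest point projection to $\partial M$. For small
$\delta>0$ the map $(R,\pi)$ is a diffeomorphism from $\{R<\delta\}$ to
$[0,\delta)\times\partial M$ which takes $\nu$ to $\partial/\partial r$.
Choose a smooth embedding $\imath:M\to\R^n$ and a smooth function $\chi$ on
$[0,\infty)$, equal to $1$ near $0$ and supported in $[0,\delta)$. Put
\[
H=\big(R,\ \chi(R)\,\imath\circ\pi,\ (1-\chi(R))\,\imath\big).
\]
Near the boundary $H=(R,\imath\circ\pi,0)$, so $\nu H=e_1$. The value
$H(y)$ determines $R(y)$. It then determines $\pi(y)$ if $\chi(R(y))\ne0$,
and $\imath(y)$ otherwise. In both cases $y$ is recovered from $H(y)$,
locally by a smooth map. Thus $H$ is an injective immersion of a compact
manifold.
\end{proof}

We fix this $H$. Since $\nu H-e_1$ vanishes near $\partial M$, \eqref{b}
gives
\begin{equation}\label{AH}
A^aH=b_a(R)\,e_1+E^a,\qquad
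E^a:=b_a(R)(\nu H-e_1)\to0\quad\hbox{in }C^1(M).
\end{equation}

\begin{theorem}\label{paths}
The process $Y^a$ stays in $M^o$ for all time. As $a\to0$,
$H(Y^a)\to H(Y)$ and $L^a=\int_0^\cdot b_a(R(Y^a_s))\,ds\to L$ in
$\scrS_p$.
\end{theorem}

\begin{proof}
For fixed $a$ we have $rb_a(r)\to1$ as $r\to0$. Hence
\[
\big(\tfrac12\Delta+A^a\big)(-\ln R)
=\frac{|\nu|^2\big(1-2Rb_a(R)\big)-R\,\Delta R}{2R^2}
\]
is negative near $\partial M$, and is bounded above on $M^o$ by a constant
$C_a$. The local supermartingale $-\ln R(Y^a_t)-C_at$ is bounded below on
bounded time intervals, so it cannot tend to $+\infty$ in finite time. This
proves the first claim.

Put $\ell=L^a-L$ and $X=H(Y^a)-H(Y)-\ell e_1$. With $F_0=\frac12\Delta H$
and $F_k=\sigma_kH$ for $k\ge1$, It\^o's formula and \eqref{AH} give
\begin{equation}\label{X}
dX_t=\big(F_k(Y^a_t)-F_k(Y_t)\big)\,dB^k_t+E^a(Y^a_t)\,dt .
\end{equation}
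We bound $\ell$ pathwise, using $R(Y^a_s)-R(Y_s)=X^1_s+\ell_s$. Let
$s\le t\le T$. Where $\ell_s<-X^*_t$ we have $R(Y_s)>0$, so $dL_s=0$ and
$d\ell_s\ge0$. Where $\ell_s>X^*_t+\sqrt a$ we have $R(Y^a_s)>\sqrt a$, so
$d\ell_s\le b_a(\sqrt a)\,ds$. Since $\ell$ is continuous and $\ell_0=0$,
\begin{equation}\label{ell}
|\ell_t|\le X^*_t+\kappa_a,\qquad \kappa_a:=\sqrt a+Tb_a(\sqrt a)\to0 .
\end{equation}
Consequently $|H(Y^a_t)-H(Y_t)|\le2X^*_t+\kappa_a$. The functions
$F_k\circ H^{-1}$ are Lipschitz on $H(M)$, say with constant $K$, so the
integrands in \eqref{X} are bounded by
$2KX^*_t+K\kappa_a+\|E^a\|_\infty$. Also $X_0\to0$ in $L^p$. By
Lemma~\ref{gronwall}, $X\to0$ in $\scrS_p$, and \eqref{ell} finishes the
proof.
\end{proof}

\section{One Equation for the Damped Parallel Translations}\label{damped}

We adjoin the point $-1$ to the time axis, to stand for ``no visit to the
boundary yet'', and we extend every path $g$ by $g_{-1}=0$. Put
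\[
\alpha_t=\max\big(\{-1\}\cup(Z\cap[0,t])\big),\qquad
\alpha^\e_t=\max\big(\{-1\}\cup(\SR_\e\cap[0,t])\big),
\]
and $c_a(t)=-b_a'(R(Y^a_t))>0$. Define probability measures on
$\{-1\}\cup[0,t]$ by
\begin{equation}\label{mu}
\mu_t=\delta_{\alpha_t},\qquad\mu^\e_t=\delta_{\alpha^\e_t},\qquad
\mu^a_t([-1,s])=e^{-\int_s^tc_a(r)\,dr}\quad(0\le s\le t).
\end{equation}
The letter $\theta$ will stand for either $a$ or $\e$. For a path $g$ in
$\R^N$ with first coordinate $g^1$, set
\[
(\Gamma g)_t=g_t-\Big(\int g^1\,d\mu_t\Big)e_1,\qquad
(\Gamma^\theta g)_t=g_t-\Big(\int g^1\,d\mu^\theta_t\Big)e_1 .
\]
These operators are linear, and
\begin{equation}\label{two}
|(\Gamma g)_t|\le2g^*_t,\qquad|(\Gamma^\theta g)_t|\le2g^*_t .
\end{equation}

Let $J_y=(dH_y^*\,dH_y)^{-1}dH_y^*:\R^N\to T_yM$, a smooth left inverse of
$dH_y$. Define smooth matrix valued functions on $M$ by
\[
G_0\,\xi=\tfrac12\,d(\Delta H)(J\xi),\qquad
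G_k\,\xi=\nabla dH(\sigma_k,J\xi)\quad(k\ge1),\qquad\xi\in\R^N,
\]
and set
\[
G^\e_k(t)=G_k(Y_t),\qquad
G^a_k(t)=G_k(Y^a_t)+\one_{\{k=0\}}\,(dE^a\circ J)(Y^a_t).
\]
By \eqref{AH} and Theorem~\ref{paths}, the processes $G^\theta_k$ are
uniformly bounded and converge to $G_k(Y)$ in UCP.

\begin{lemma}\label{equation}
For $\theta=a$ and for $\theta=\e$ we have
$dH(W^\theta)=\Gamma^\theta g^\theta$, where $g^\theta$ is a continuous
adapted process satisfying
\begin{equation}\label{gtheta}
g^\theta_t=dH(W^\theta_0)
+\int_0^tG^\theta_k(s)\,(\Gamma^\theta g^\theta)_s\,dB^k_s .
\end{equation}
\end{lemma}

\begin{proof}
Put $w^\theta=dH(W^\theta)$, so that $W^\theta=Jw^\theta$ and
$w^{\theta,1}=\langle W^\theta,\nu\rangle$. Define
$g^\theta=w^\theta_0+\int_0^\cdot G^\theta_kw^\theta\,dB^k$. We have to
show that $w^\theta=\Gamma^\theta g^\theta$.

It\^o's formula for the $\R^N$-valued $1$-form $dH$ along $Y^a$ reads
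\begin{align*}
dw^a_t={}&\sum_{k=1}^m\nabla dH(\sigma_k,W^a_t)\,dB^k_t
+\tfrac12(\trace\nabla^2dH)(W^a_t)\,dt\\
&+\nabla dH(A^a,W^a_t)\,dt+dH(DW^a_t).
\end{align*}
The formula for $w^\e$ is the same, with $\nu\,dL_t$ in place of $A^a\,dt$.
The Weitzenb\"ock formula and the symmetry of the Hessian give, for any
vector field $V$,
\[
\trace\nabla^2dH-dH\circ\Ric^\sharp=d(\Delta H),\qquad
\nabla dH(V,u)+dH(\nabla_uV)=d(VH)(u).
\]

For $W^a$ we use \eqref{Wa} and take $V=A^a$. By \eqref{AH},
$d(A^aH)=b_a'(R)\,dR\;e_1+dE^a$, and therefore
\[
dw^a_t=dg^a_t-c_a(t)\,w^{a,1}_t\,e_1\,dt .
\]
Thus $w^a=g^a-h\,e_1$, where $h'=c_a\,(g^{a,1}-h)$ and $h_0=0$. The
solution of this ordinary differential equation is
\[
h_t=\int_0^tg^{a,1}_s\,c_a(s)\,e^{-\int_s^tc_a(r)\,dr}\,ds
=\int g^{a,1}\,d\mu^a_t .
\]

For $W^\e$ we use \eqref{We} and take $V=\nu$. The coefficient of $dL_t$ is
$d(\nu H)(W^\e_t)$, which is zero on $Z$ by Lemma~\ref{embedding}. Hence
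\[
dw^\e_t=dg^\e_t-\one_{\{t\in\SR_\e\}}\,w^{\e,1}_{t-}\,e_1 .
\]
Thus $w^\e=g^\e-h\,e_1$, where now $h$ starts at $0$ and changes only at
the times of $\SR_\e$. At these times $w^{\e,1}=0$, that is, $h=g^{\e,1}$.
So $h_t=g^{\e,1}_{\alpha^\e_t}$.
\end{proof}

The process $\alpha$ is adapted, nondecreasing and right continuous, so
$\Gamma$ preserves adapted c\`adl\`ag processes. By \eqref{two} and
Appendix~\ref{app-Sp}, the equation
\begin{equation}\label{g}
g_t=dH(v)+\int_0^tG_k(Y_s)\,(\Gamma g)_s\,dB^k_s
\end{equation}
has a unique continuous adapted solution, and $g^*_T\in L^p$ for every
finite $p$. From now on $g$ denotes this solution.

\begin{definition}\label{defW}
We set $W_t=J_{Y_t}(\Gamma g)_t$.
\end{definition}

Appendix~\ref{app-IW} shows that this is the process of
Proposition~\ref{exist}. Both limits, $a\to0$ and $\e\to0$, reduce to a
statement about averages of the single continuous path $g^1$. Put
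\begin{equation}\label{eta}
\eta^\theta_t=g^1_{\alpha_t}-\int g^1\,d\mu^\theta_t,
\quad\hbox{so that}\quad
\Gamma^\theta g-\Gamma g=\eta^\theta e_1,\quad|\eta^\theta_t|\le2g^*_t .
\end{equation}

\begin{lemma}\label{stable}
Suppose that, along a sequence $\theta\to0$, we have $\eta^\theta\to0$
almost everywhere on $[0,T]\times\Omega$. Then $g^\theta\to g$ in $\scrS_p$
along this sequence.
\end{lemma}

\begin{proof}
The difference of the integrands in \eqref{gtheta} and \eqref{g} is
\[
G^\theta_k\,\Gamma^\theta(g^\theta-g)+\eta^\theta\,G^\theta_ke_1
+\big(G^\theta_k-G_k(Y)\big)\Gamma g .
\]
By \eqref{two} the first term is bounded at time $t$ by
$K(g^\theta-g)^*_t$, with $K$ independent of $\theta$. The other two are
bounded by a constant times $g^*_T$ and tend to $0$ in measure, hence in
$L^p([0,T]\times\Omega)$. Since $g^\theta_0\to g_0$ in $L^p$,
Lemma~\ref{gronwall} applies to $g^\theta-g$ and gives the result.
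\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The Local Time}

\begin{lemma}\label{zeros}
Almost surely, $Z$ has Lebesgue measure zero, and $L_t>L_s$ whenever
$s\ge0$ is rational and $[s,t)$ meets $Z$.
\end{lemma}

\begin{proof}
By It\^o's formula,
\[
R(Y_t)=R(Y_0)+\beta_t+\frac12\int_0^t\Delta R(Y_r)\,dr+L_t,
\]
where $\beta$ is a continuous martingale with
$d\langle\beta\rangle_t=|\nu(Y_t)|^2dt$. Recall that $|\nu|=1$ near
$\partial M$. The occupation times formula gives
$\int\one_{\{R(Y_t)=0\}}\,d\langle\beta\rangle_t=0$, which is the first
claim.

Fix $s$ and let $\zeta$ be the first time in $Z\cap[s,\infty)$. On
$\{\zeta<\infty\}$ the martingale $\beta_{\zeta+u}-\beta_\zeta$ has bracket
$u$ for small $u$. By the law of the iterated logarithm it is less than
$-\sqrt u$ for some arbitrarily small $u>0$. For such $u$, the relations
$R(Y_{\zeta+u})\ge0=R(Y_\zeta)$ give
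$L_{\zeta+u}-L_\zeta\ge\sqrt u-\frac12\|\Delta R\|_\infty u>0$. So almost
surely $L_t>L_s$ for all $t>\zeta$. There are only countably many $s$ to
consider.
\end{proof}

To prove Theorem~\ref{main} it is enough to show that every sequence
$a\to0$ has a subsequence along which its conclusions hold. By
Theorem~\ref{paths} we may therefore let $a$ run through a sequence such
that, almost surely,
\begin{equation}\label{as}
Y^a\to Y\quad\hbox{and}\quad L^a\to L\quad\hbox{uniformly on }[0,T].
\end{equation}

\begin{lemma}\label{concentration}
Almost surely, $\eta^a\to0$ uniformly on compact subsets of
$[0,T]\setminus Z$.
\end{lemma}

\begin{proof}
Fix a sample point for which \eqref{as} and Lemma~\ref{zeros} hold. We must
show that $\eta^a_{t_a}\to0$ whenever $t_a\to t$ in $[0,T]$ and
$t\notin Z$. For small $a$ we have $\alpha_{t_a}=\alpha_t$. As $g^1$ is
continuous on $\{-1\}\cup[0,T]$, it suffices to prove that
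$\mu^a_{t_a}\to\delta_{\alpha_t}$ weakly. Let $s\in[0,T]$ be rational, and
consider
\[
\mu^a_{t_a}([-1,s])=\exp\Big(-\int_{s\wedge t_a}^{t_a}c_a(r)\,dr\Big).
\]
For $s=0$ this is the mass of the point $-1$.

If $s>\alpha_t$, the intervals of integration eventually lie in a fixed
compact set disjoint from $Z$. On that set $c_a\to0$ uniformly, by
\eqref{as} and \eqref{b}. Hence $\mu^a_{t_a}([-1,s])\to1$.

If $s\le\alpha_t$, then $[s,t)$ meets $Z$, so $L_t>L_s$. By \eqref{b} and
\eqref{as},
\[
\int_s^{t_a}c_a(r)\,dr\ge\frac2a\big(L^a_{t_a}-L^a_s\big)\to\infty .
\]
Hence $\mu^a_{t_a}([-1,s])\to0$. The two limits give the weak convergence.
\end{proof}

\subsection{Convergence of the tangential and normal parts}

Since $Z$ has measure zero, Lemmas~\ref{concentration} and \ref{stable}
show that $g^a\to g$ in $\scrS_p$. Let $\phi$ be any continuous $1$-form,
and put $\Phi(y)=\phi_y\circ J_y$, a continuous map from $M$ to the dual of
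$\R^N$. By Lemma~\ref{equation}, Definition~\ref{defW} and \eqref{eta},
\begin{equation}\label{final}
\begin{split}
\phi(W^a)-\phi(W)={}&\Phi(Y^a)\,\Gamma^a(g^a-g)
+\big(\Phi(Y^a)-\Phi(Y)\big)\Gamma^ag\\
&+\eta^a\,\Phi(Y)e_1 .
\end{split}
\end{equation}
The first two terms tend to $0$ in $\scrS_p$, by \eqref{two}, \eqref{as}
and dominated convergence. The third is bounded by a constant times $g^*_T$
and tends to $0$ almost everywhere, hence in $L^p([0,T]\times\Omega)$. The
choice $\phi=dR$ proves (2).

Suppose now that $\phi(\nu)=0$ on $\partial M$. On the boundary $Je_1=\nu$,
so $\Phi(Y_t)e_1=0$ for $t\in Z$. For $\delta>0$ the set
$\{t\le T:|\Phi(Y_t)e_1|\ge\delta\}$ is therefore compact and disjoint from
$Z$. Lemma~\ref{concentration} yields
\[
\limsup_{a\to0}\ \sup_{t\le T}|\eta^a_t\,\Phi(Y_t)e_1|\le2\delta\,g^*_T
\qquad\hbox{almost surely.}
\]
As $\delta$ is arbitrary, dominated convergence shows that the third term
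of \eqref{final} also tends to $0$ in $\scrS_p$. This proves (3).

Finally, for an embedding $\imath$, each component of
$u\mapsto d\imath(u-\langle u,\nu\rangle\nu)$ is a $1$-form which
annihilates $\nu$ on $\partial M$. So (1) follows from (3) and
Theorem~\ref{paths}. \qed

\subsection{Localisation}\label{localisation}

We deduce Corollary~\ref{noncompact} by cutting a compact manifold out of
$M$. Let $V$ be a connected, relatively compact open set containing
$\overline U$. Choose a smooth function $\psi$ which vanishes near
$\overline V$ and equals $1+R$ outside a compact set. By Sard's theorem,
$R/\psi^2$ has a regular value $\lambda>1$ on $M^o\cap\{\psi\ne0\}$. The
differential of $R-\lambda\psi^2$ is then nonzero at each of its zeros:
where $\psi\neq0$ by the choice of $\lambda$, and where $\psi=0$ because it
is $dR$ at a point of $\partial M$. Hence the component $M'$ of
$\{R\ge\lambda\psi^2\}$ containing $V$ is a compact manifold with smooth
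boundary, and it coincides with $M$ near $\overline V$. It inherits the
metric and the fields $\sigma_k$. A partition of unity provides a function
$R'$ on $M'$, as in \S\ref{intro}, which equals $R$ near $\overline V$.

We may condition on $\{Y_0\in U\}$, since $\tau=0$ otherwise. We may also
modify $v^a$ on $\{Y^a_0\notin V\}$, an event whose probability tends to
$0$, so that $Y^a_0\in V\cap M^o$. Now solve \eqref{Y}--\eqref{Wa} on $M'$
with the same Brownian motion. By pathwise uniqueness the solutions on $M$
and on $M'$ agree until their base points leave $V$. In particular
Proposition~\ref{exist} on $M'$ defines $W=\lim W^\e$ up to time $\tau$,
consistently in $U$. By Theorem~\ref{paths} on $M'$, with probability
tending to one $Y^a$ stays in $V$ during $[0,T\wedge\tau]$.
Theorem~\ref{main}(3) on $M'$ now gives the corollary, when applied to
$\phi$ multiplied by a cut-off function which equals $1$ on $V$ and is
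supported where $M'$ and $M$ coincide. \qed

\appendix

\section{Estimates in $\scrS_p$}\label{app-Sp}

\begin{lemma}\label{gronwall}
Let $p\ge2$, and let $X_t=X_0+\int_0^tu_k(s)\,dB^k_s$ be an It\^o process
in $\R^N$. Suppose that $|u_k(t)|\le KX^*_t+q_t$ for all $k$ and $t\le T$,
where $K$ is a constant and $q\ge0$ is a measurable process. Then, with $C$
depending only on $p,K,T,m,N$,
\[
\E(X^*_T)^p\le C\,\E\Big(|X_0|^p+\int_0^Tq_t^p\,dt\Big).
\]
\end{lemma}

\begin{proof}
Call the expectation on the right $I$, and assume that it is finite. Let
$\tau_n=\inf\{t:|X_t|\ge n\}$ and $h(t)=\E(X^*_{t\wedge\tau_n})^p$, which
is at most $n^p+I$. The Burkholder--Davis--Gundy and H\"older inequalities
give $h(t)\le C'I+C'\int_0^th(s)\,ds$. Apply Gronwall's lemma and let
$n\to\infty$.
\end{proof}

We also used the following case of the Picard existence theorem, see
\cite[P. Protter, Chapter V, Theorem 7]{Protter}. Let $\Lambda_0,\dots,
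\Lambda_m$ map adapted c\`adl\`ag processes in $\R^N$ to processes of the
same kind, with
\[
|\Lambda_k(x)_t-\Lambda_k(x')_t|\le K(x-x')^*_t .
\]
Then, for $\F_0$-measurable $\xi$, the equation
$x_t=\xi+\int_0^t\Lambda_k(x)_s\,dB^k_s$ has a unique continuous adapted
solution. If $\Lambda_k(0)=0$ and $\xi$ is bounded, Lemma~\ref{gronwall}
with $q=0$ shows that $x^*_T$ has moments of all orders.

\section{Identification with Ikeda and Watanabe's Damped Parallel
Translation}\label{app-IW}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $W$ be given by Definition~\ref{defW}. We first show that
$\alpha^\e\to\alpha$ uniformly on $[t_0,T]$, at every sample point for
which Lemma~\ref{zeros} holds.

There is $c>0$ such that $\alpha_t\in\{-1\}\cup[c,T]$ for $t\in[t_0,T]$. If
$Y_0\in M^o$ this is clear, even for $t_0=0$. If $Y_0\in\partial M$, then
Lemma~\ref{zeros} with $s=0$ gives $L_{t_0}>0$, so $\alpha_{t_0}>0$.

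Let $\delta>0$. Since $Z$ has empty interior, there is a finite set
$Q\subset(0,T)\setminus Z$ which meets $(z-\delta,z)$ for every
$z\in[c,T]$. Let $\e$ be smaller than the length of each excursion interval
meeting $Q$. If $\alpha_t=-1$, then $\alpha^\e_t=-1$. If $\alpha_t\ge c$,
choose $q\in Q\cap(\alpha_t-\delta,\alpha_t)$. The excursion interval
containing $q$ ends at a point of $\SR_\e\cap(q,\alpha_t]$, and so
$\alpha_t-\delta<\alpha^\e_t\le\alpha_t$. This proves the uniform
convergence.

As $g$ is continuous, $\eta^\e_t=g^1_{\alpha_t}-g^1_{\alpha^\e_t}$ tends to
$0$ uniformly on $[t_0,T]$, almost surely. This holds for every $t_0>0$, so
$g^\e\to g$ in $\scrS_p$ by Lemma~\ref{stable}. Finally
\[
W^\e-W=J_Y\big(\Gamma^\e(g^\e-g)+\eta^\e e_1\big),
\]
and the proposition follows from \eqref{two}, \eqref{eta} and dominated
convergence.
\end{proof}

\end{document}
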